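\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf Rerandomization with proportionally many covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rerandomization discards treatment assignments whose covariates are poorly balanced. Its asymptotic theory requires the number of covariates $K$ to be much smaller than the number of units $n$. We derive the limiting distribution of the difference-in-means estimator when $K/n$ converges to a positive constant and the acceptance probability is exponentially small in $n$. Covariates and potential outcomes are fixed. We assume equal group sizes, an entrywise condition on the hat matrix, and a threshold in an explicit range. The limit is Gaussian, but the classical variance formula fails: the squared multiple correlation $R^2$ must be replaced by the adjusted value $(R^2-K/n)/(1-K/n)$. In particular, rerandomization is less precise than complete randomization when $R^2<K/n$. We also construct asymptotically valid confidence intervals and show that the design can be sampled in polynomial time. The main step is an operator-norm approximation to the covariance matrix of an Ising model whose interaction is a deterministic projection.
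\end{abstract}

\section{Introduction}

Random assignment balances covariates on average, but the one assignment that an experimenter draws may be badly imbalanced. Morgan and Rubin (2012) proposed to redraw it until the Mahalanobis distance between the covariate means of the two groups falls below a threshold. We refer to this design as ReM.

Li, Ding and Rubin (2018) found the limiting distribution of the difference-in-means estimator under ReM for a fixed number $K$ of covariates. In their limit, ReM shrinks the part of the error explained by the covariates and leaves the rest unchanged. Wang and Li (2022) showed that this description survives when $K$ grows with the sample size $n$. Their conditions force $K=o(n^{2/7})$, and they require the acceptance probability to dominate the error in a $K$-dimensional normal approximation. Since a nonvanishing gain needs an acceptance probability exponentially small in $K$, the available polynomial bounds on that error certify a gain only for $K=O(\log n)$.

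Many experiments record a number of covariates comparable to the number of units. This has led to other balance criteria (Branson and Shao, 2021; Zhang, Yin and Rubin, 2024), other designs (Harshaw et al., 2024), and new theory for regression adjustment (Lei and Ding, 2021). It is also understood that balancing some directions must unbalance others (Kallus, 2018; Harshaw et al., 2024). We know of no limit theorem for ReM itself with $K$ proportional to $n$. In this regime the acceptance event is a large deviation, and the normal approximation to the vector of imbalances gives no useful information about it.

An exponential tilt turns the problem into one about a dense Ising model. Normal approximations for linear statistics of Ising models were obtained by Lee, Deb and Mukherjee (2025), under a mean-field condition that fails here, and by Fang, Xie and Zhao (2025), in terms of correlation functions that must be controlled separately. The covariance matrix of the Sherrington--Kirkpatrick model was bounded by El Alaoui and Gaitonde (2024) and identified in operator norm by Brennecke et al.\ (2022). Both works use independent random couplings, whereas our couplings are deterministic. The prediction that deterministic orthogonal couplings behave like random ones is due to Marinari, Parisi and Ritort (1994) and Parisi and Potters (1995), and the form of our covariance matrix agrees with the adaptive mean-field equations of Opper and Winther (2001). Our condition on the covariates resembles the one that Dudeja, Lu and Sen (2023) use for message passing algorithms.

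We prove a design-based central limit theorem for ReM when $K/n\to\kappa\in(0,1)$ and the threshold is asymptotic to $\rho K$ with $\rho<1$. Relative to complete randomization, the asymptotic variance is multiplied by
\[
1-(1-\rho)\,\frac{R^2-\kappa}{1-\kappa},
\]
where the classical theory would give $1-(1-\rho)R^2$. We also determine the exponential rate of the acceptance probability, give a polynomial-time sampler, and construct confidence intervals. No model is placed on the covariates or the outcomes. The results do not cover every threshold. For each $\kappa$ they hold for $\rho$ in an explicit interval $(\rho_*(\kappa),1)$, and more stringent thresholds remain open.

Section~\ref{sec:setup} fixes notation. Section~\ref{sec:tilt} studies the tilted design. Section~\ref{sec:main} gives the limit theorem for ReM, Section~\ref{sec:ci} treats inference, and Section~\ref{sec:disc} discusses what is left open. All proofs are in the Appendix.

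\section{Problem set up}\label{sec:setup}

\subsection{Finite population and treatment effect estimation}

There are $n$ units, with $n$ even. Unit $i$ has fixed potential outcomes $Y_i(1),Y_i(0)$ and a fixed covariate vector $X_i\in\R^K$, where $K=K_n$. Half of the units are treated. We write $Z_i$ for the treatment indicator, $z_i=2Z_i-1$, and $Y_i=Y_i(Z_i)$. The average treatment effect and its estimator are
\[
\tau=\frac1n\sum_i\{Y_i(1)-Y_i(0)\},\qquad
\hat\tau=\frac2n\sum_i z_iY_i .
\]
Let $y^{(1)},y^{(0)}\in\R^n$ be the two vectors of potential outcomes, each centered at its mean, and put $y=y^{(1)}+y^{(0)}$. Then $\hat\tau-\tau=y^\top z/n$.

For vectors, $|\cdot|_p$ is the $\ell_p$ norm and $|\cdot|=|\cdot|_2$. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{S_p}$ are the operator, Frobenius and Schatten norms. The entrywise product is $\circ$ and the all-ones vector is $\one$. Positive constants $c,C$ do not depend on $n$ and may change from line to line.

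\subsection{Complete randomization and rerandomization}

In a completely randomized experiment (CRE), $z$ is uniform on the sign vectors with $T:=\one^\top z=0$. We write $\pr$ for this law. The variance of $\hat\tau$ under CRE is $V_{\tau\tau}=|y|^2/\{n(n-1)\}$.

Assume that the $n\times K$ matrix of centered covariates has rank $K$, and let $H$ be the orthogonal projection onto its column space. Thus $H\one=0$. The Mahalanobis distance between the covariate means of the two groups is
\[
M=\frac{n-1}{n}\,Q,\qquad Q=z^\top Hz,
\]
and ReM is CRE conditioned on $M\le a_n$. The squared multiple correlation between $\hat\tau$ and the covariate imbalance is $R^2=|Hy|^2/|y|^2$. For fixed $K$, the asymptotic variance under ReM is (Li, Ding and Rubin, 2018)
\begin{equation}\label{eq:classical}
V_{\tau\tau}\{1-(1-v_{K,a_n})R^2\},\qquad
v_{K,a}=K^{-1}\E(\chi^2_K\mid\chi^2_K\le a).
\end{equation}
If $K\to\infty$ and $a_n/K\to\rho<1$, then $v_{K,a_n}\to\rho$.

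\section{Convergence under a tilted design}\label{sec:tilt}

We first replace the acceptance rule by a penalty and drop the constraint on group sizes. For $\beta\ge0$ define
\[
\nu_\beta(z)=e^{-\beta Q(z)/2}/\mathcal Z(\beta),\quad z\in\{-1,1\}^n,
\qquad \Sigma(\beta)=\E_\beta\, zz^\top,
\]
where $\mathcal Z(\beta)$ is the normalizing constant and $\E_\beta$ is expectation under $\nu_\beta$. By symmetry, $\E_\beta z=0$.

Put $\kappa_n=K/n$. Let $\rho(\beta)\in(0,1]$ and $b(\beta)\ge1$ solve
\begin{equation}\label{eq:param}
\frac1\rho-\frac1b=\beta,\qquad b=\frac{1-\kappa_n\rho}{1-\kappa_n}.
\end{equation}
The function $1/\rho-(1-\kappa_n)/(1-\kappa_n\rho)$ has negative derivative and maps $(0,1]$ onto $[0,\infty)$. The solution is therefore unique and smooth in $(\beta,\kappa_n)$, with $\rho'(\beta)<0$. Our approximation to $\Sigma(\beta)$ is
\[
\Gamma(\beta)=\rho(\beta)H+b(\beta)(I-H)=\{b(\beta)^{-1}I+\beta H\}^{-1}.
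\]
It has trace $n$. For $\beta\le2/5$, \eqref{eq:param} gives $\frac57I\preceq\Gamma(\beta)\preceq\frac53I$.

\begin{assumption}\label{as:H}
As $n\to\infty$, $\kappa_n\to\kappa\in(0,1)$ and
\[
\delta_n:=\max_{i,j}\,|(H-\kappa_nI)_{ij}|=o(n^{-3/8}).
\]
\end{assumption}

Assumption~\ref{as:H} says that the leverages are nearly equal and that no pair of units is strongly linked through the covariates. The number $\delta_n$ can be computed before the experiment. Remark~\ref{rem:H} gives examples in which it is close to $n^{-1/2}$.

The following lemma is the basic estimate. It shows that the mean of a high-temperature Ising model responds almost linearly to a spread-out external field.

\begin{lemma}\label{lem:response}
There are absolute constants $c_0,C>0$ such that the following holds in every dimension. Let $J$ be symmetric with $0\preceq J\preceq\frac25I$, and let $h$ be a vector. Let $m(s)$ be the mean of a sign vector $z$ with probabilities proportional to $\exp(z^\top Jz/2+sh^\top z)$. Then $|m'(s)|\le\frac53|h|$. Moreover, if $0<\ell\le c_0$ and $|h+Jm'(0)|_6\le\ell$, then
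\[
\sup_{|s|\le1}|m'''(s)|\le C\ell^3 .
\]
\end{lemma}

Since $|z|^2=n$, the measure $\nu_\beta$ is of this form with $J=\beta(I-H)$ and $s=0$. We apply the lemma to the field that one unit exerts on all the others, and then to the field defined by the outcomes.

\begin{theorem}\label{thm:tilt}
Under Assumption~\ref{as:H}, the following hold uniformly over $\beta\in[0,2/5]$.
\begin{enumerate}
\item[(i)] $\|\Sigma(\beta)-\Gamma(\beta)\|=O(\delta_n+\sqrt n\,\delta_n^2)=o(n^{-1/4})$.
\item[(ii)] $\E_\beta Q=K\rho(\beta)+o(\sqrt n)$.
\item[(iii)] If $|h_n|=O(1)$ and $|h_n|_\infty+|Hh_n|_\infty\to0$, then
\[
\log\E_\beta e^{h_n^\top z}=\tfrac12h_n^\top\Gamma(\beta)h_n+o(1).
\]
\end{enumerate}
\end{theorem}

\section{Asymptotic convergence of the estimator under ReM}\label{sec:main}

The acceptance rule is $Q\le q_n$, where $q_n=na_n/(n-1)$. We choose the tilt that centers $Q$ at this boundary:
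\[
\rho_n=\frac{q_n}{K},\qquad
\beta_n=\frac{1-\rho_n}{\rho_n(1-\kappa_n\rho_n)},\qquad
\Gamma_n=\Gamma(\beta_n).
\]
By \eqref{eq:param}, $\rho(\beta_n)=\rho_n$.

\begin{assumption}\label{as:a}
As $n\to\infty$, $a_n/K\to\rho\in(0,1)$, and
\[
\beta_\infty:=\frac{1-\rho}{\rho(1-\kappa\rho)}<\frac25 .
\]
\end{assumption}

For each $\kappa$ this is a nonempty interval $\rho_*(\kappa)<\rho<1$. For example, $\rho_*(1/2)\approx0.807$, and $\rho_*(\kappa)\to5/7$ as $\kappa\to0$. Every such threshold has an exponentially small acceptance probability.

\begin{assumption}\label{as:y}
The vector $y$ is nonzero, and $(|y|_\infty+|Hy|_\infty)/|y|\to0$.
\end{assumption}

This is a Lindeberg-type condition. It asks that no single fitted value or residual dominate in the regression of $y$ on the covariates. It does not ask that the regression be correctly specified.

\begin{theorem}\label{thm:main}
Let $V_n=n^{-2}y^\top\Gamma_ny$. Under Assumptions~\ref{as:H}--\ref{as:y}, acceptable assignments exist for all large $n$, and
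\[
\sup_{t\in\R}\left|\pr\left\{V_n^{-1/2}(\hat\tau-\tau)\le t\ \middle|\ M\le a_n\right\}-\Phi(t)\right|\to0,
\]
where $\Phi$ is the standard normal distribution function.
\end{theorem}

Expanding $y^\top\Gamma_ny=|y|^2\{\rho_nR^2+b(\beta_n)(1-R^2)\}$ gives the comparison with CRE.

\begin{corollary}\label{cor:gain}
Under Assumptions~\ref{as:H}--\ref{as:y}, the proportional reduction in asymptotic variance is
\[
1-\frac{V_n}{V_{\tau\tau}}=(1-\rho)\,\frac{R^2-\kappa}{1-\kappa}+o(1).
\]
\end{corollary}

Formula \eqref{eq:classical} therefore understates the variance by $(1-\rho)\kappa(1-R^2)/(1-\kappa)$ times $V_{\tau\tau}$, to first order. The reason is that $|z|^2=n$ for every assignment. Variance removed from the $K$ covariate directions reappears in the remaining directions, and when $K$ is proportional to $n$ this is visible in each of them. With $\kappa=0.5$, $\rho=0.82$ and $R^2=0.2$, formula \eqref{eq:classical} predicts a reduction of $3.6\%$, whereas the asymptotic variance increases by $10.8\%$.

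The proof also describes the acceptance event. Define
\[
w(z)=e^{\beta_n(Q-q_n)/2}\,1\{Q\le q_n,\ T=0\}\in[0,1].
\]
The product $w(z)\nu_{\beta_n}(z)$ is constant on the acceptable assignments and zero elsewhere. Hence ReM is exactly $\nu_{\beta_n}$ reweighted by $w$.

\begin{proposition}\label{prop:accept}
Under Assumptions~\ref{as:H} and~\ref{as:a}, $n\,\E_{\beta_n}w$ converges to a positive constant, and
\[
\log\pr(M\le a_n)=-\frac n2\left\{\kappa_n\log\frac1{\rho_n}+(1-\kappa_n)\log\frac{1-\kappa_n}{1-\kappa_n\rho_n}\right\}+o(\sqrt n).
\]
\end{proposition}

Redrawing from CRE thus takes exponential time. Instead, one can draw $z$ from $\nu_{\beta_n}$ and keep it with probability $w(z)$, which takes $O(n)$ draws on average. Glauber dynamics mixes in polynomial time when $0\preceq J\preceq\frac25I$ (Eldan, Koehler and Zeitouni, 2022). So ReM can be sampled to total variation error $\epsilon$ in expected time polynomial in $n$ and $\log(1/\epsilon)$.

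\begin{remark}\label{rem:H}
Suppose that $K/n\to\kappa\in(0,1)$ and that, up to an invertible affine map, the covariates form a matrix of independent entries from a fixed law with mean zero, variance one and all moments finite. Let $P$ project onto the column space of that matrix. Integrating the isotropic local law of Bloemendal et al.\ (2014) around the nonzero spectrum gives $u^\top(P-\kappa_nI)v=O(n^{-1/2+\epsilon})$ for deterministic unit vectors $u,v$, with superpolynomially small failure probability. Now $H=P+rr^\top/|r|^2-\one\one^\top/n$ with $r=(I-P)\one$. Taking $u,v$ among the coordinate vectors and $\one/\sqrt n$ gives $\delta_n=O_p(n^{-1/2+\epsilon})$ for every $\epsilon>0$.

For a different example, take a Hadamard matrix with a constant column, and keep each other column as a covariate independently with probability $\kappa$. Hoeffding's inequality gives $\delta_n=O_p(\sqrt{\log n/n})$.
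\end{remark}

\section{Large-sample inference under ReM}\label{sec:ci}

The variance $V_n$ involves both potential outcomes of each unit. As usual, we estimate an upper bound:
\[
\tilde V_n=\frac2{n^2}\sum_{j=0}^1y^{(j)\top}\Gamma_ny^{(j)}
=V_n+\frac1{n^2}(y^{(1)}-y^{(0)})^\top\Gamma_n(y^{(1)}-y^{(0)}).
\]
Let $e_i$ be $Y_i$ minus the observed mean in the group of unit $i$. Put $A_{ii}=1/2$ and $A_{ij}=(\Gamma_n)_{ij}-(\Gamma_n)_{ij}^2$ for $i\ne j$, and define
\[
\hat V_n=\max\Big\{0,\ \frac8{n^2}\sum_{i,j:\,Z_i=Z_j}A_{ij}e_ie_j\Big\}.
\]
The diagonal terms give Neyman's estimator, up to a factor tending to one. The squared term in $A_{ij}$ corrects for the change, caused by balancing, in the chance that units $i$ and $j$ share a group.

\begin{assumption}\label{as:var}
As $n\to\infty$,
\[
(\log n)\,\frac{|y^{(1)}|_\infty^2+|y^{(0)}|_\infty^2}{|y^{(1)}|^2+|y^{(0)}|^2}\to0.
\]
\end{assumption}

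This holds, for example, for bounded outcomes whose variances stay away from zero.

\begin{theorem}\label{thm:ci}
Under ReM and Assumptions~\ref{as:H}--\ref{as:var}, the following hold.
\begin{enumerate}
\item[(i)] $\hat V_n/\tilde V_n\to1$ in probability.
\item[(ii)] For $\alpha\in(0,1)$, the interval $\hat\tau\pm\Phi^{-1}(1-\alpha/2)\hat V_n^{1/2}$ covers $\tau$ with probability at least $1-\alpha-o(1)$. The coverage tends to $1-\alpha$ if $|y^{(1)}-y^{(0)}|=o(|y|)$, and in particular for constant treatment effects.
\end{enumerate}
\end{theorem}

\section{Summary and Discussion}\label{sec:disc}

With proportionally many covariates, the difference-in-means estimator under ReM is asymptotically normal in the range studied here, and its gain over CRE is governed by the adjusted $R^2$. Covariates help only to the extent that they fit the outcomes better than $K$ random directions would.

Three restrictions remain. The constant $2/5$ in Assumption~\ref{as:a} comes from one contraction estimate in Lemma~\ref{lem:response}, and we do not expect it to be sharp. Unequal leverages should lead to a diagonal matrix in place of $b^{-1}I$ in the definition of $\Gamma$, but we have not proved this. Finally, equal group sizes supply the symmetry $z\mapsto-z$, which our argument uses throughout.

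\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bauerschmidt, R. and Bodineau, T. (2019). A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276.

Bloemendal, A., Erd\H{o}s, L., Knowles, A., Yau, H.-T. and Yin, J. (2014). Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.} 19.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

Branson, Z. and Shao, S. (2021). Ridge rerandomization: an experimental design strategy in the presence of covariate collinearity. \emph{J. Statist. Plann. Inference} 211.

Brennecke, C., Schertzer, A., Xu, C. and Yau, H.-T. (2022). The two point function of the SK model without external field at high temperature. arXiv:2212.14476.

Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143.

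Costello, K., Tao, T. and Vu, V. (2006). Random symmetric matrices are almost surely nonsingular. \emph{Duke Math. J.} 135.

Dudeja, R., Lu, Y. M. and Sen, S. (2023). Universality of approximate message passing with semirandom matrices. \emph{Ann. Probab.} 51.

El Alaoui, A. and Gaitonde, J. (2024). Bounds on the covariance matrix of the Sherrington--Kirkpatrick model. \emph{Electron. Commun. Probab.} 29.

Eldan, R., Koehler, F. and Zeitouni, O. (2022). A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields} 182.

Fang, X., Xie, Y. and Zhao, Y.-K. (2025). Central limit theorem for high temperature spin models via martingale embedding. arXiv:2511.06196.

Graham, S. W. and Vaaler, J. D. (1981). A class of extremal functions for the Fourier transform. \emph{Trans. Amer. Math. Soc.} 265.

Han, T. and Wang, Y. (2026). Rerandomization for quantile treatment effects. arXiv preprint.

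Harshaw, C., S\"avje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{J. Amer. Statist. Assoc.} 119.

Kallus, N. (2018). Optimal a priori balance in the design of controlled experiments. \emph{J. R. Stat. Soc. B} 80.

Lee, S., Deb, N. and Mukherjee, S. (2025). Fluctuations in random field Ising models. arXiv:2503.21152.

Lei, L. and Ding, P. (2021). Regression adjustment in completely randomized experiments with a diverging number of covariates. \emph{Biometrika} 108.

Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment-control experiments. \emph{Proc. Natl. Acad. Sci. USA} 115.

Marinari, E., Parisi, G. and Ritort, F. (1994). Replica field theory for deterministic models II: a non-random spin glass with glassy behaviour. \emph{J. Phys. A} 27.

Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.} 40.

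Nourdin, I., Peccati, G. and Reinert, G. (2009). Second order Poincar\'e inequalities and CLTs on Wiener space. \emph{J. Funct. Anal.} 257.

Opper, M. and Winther, O. (2001). Adaptive and self-averaging Thouless--Anderson--Palmer mean-field theory for probabilistic modeling. \emph{Phys. Rev. E} 64.

Parisi, G. and Potters, M. (1995). Mean-field equations for spin models with orthogonal interaction matrices. \emph{J. Phys. A} 28.

Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. \emph{Ann. Statist.} 50.

Zhang, H., Yin, G. and Rubin, D. B. (2024). PCA rerandomization. \emph{Canad. J. Statist.} 52.
\par}

\appendix
\section{Proofs}

We use the following inequality twice (Boucheron, Lugosi and Massart, 2013, Theorem 6.7, applied to $F$ and $-F$). Let $F$ be a function of independent variables. At a given point, let $\Delta_j$ be the largest absolute change in $F$ obtainable by changing the $j$th variable. If $\sum_j\Delta_j^2\le L^2$ at every point, then
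\begin{equation}\label{eq:BLM}
\Pr(|F-\E F|>u)\le2e^{-u^2/(2L^2)}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:response}}

\textbf{Step 1. A continuous representation.}
We use the Hubbard--Stratonovich transformation, as in Bauerschmidt and Bodineau (2019). Let the sign vector $z$ and the real vector $\xi$ have joint density proportional to
\begin{equation}\label{eq:HS}
\exp(-|\xi|^2/2+z^\top x),\qquad x=sh+J^{1/2}\xi .
\end{equation}
Then $z$ has the law in the lemma, and $\xi\mid z\sim N(J^{1/2}z,I)$. Given $x$, the $z_k$ are independent with means $\phi(x_k)$, where $\phi=\tanh$. The density of $\xi$ is proportional to $e^{-|\xi|^2/2}\prod_k\cosh x_k$, and its negative logarithm has Hessian at least $\frac35I$.

Let $B$ be a two-sided standard Brownian motion, and put
\[
U_t=\sqrt2\int_{-\infty}^te^{-(t-r)}J^{1/2}dB_r,\qquad
(\cS f)_t=\int_0^\infty e^{-r}f_{t-r}\,dr .
\]
Below, functions and products of vectors act coordinatewise, and a vector multiplying an operator acts as a diagonal matrix. Define the process $x=(x_t)_{t\in\R}$ by
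\begin{equation}\label{eq:fixed}
x=sh+U+J\cS\phi(x).
\end{equation}
For each path of $U$, the map $f\mapsto J\cS\phi(sh+U+f)$ is a $\frac25$-contraction on bounded continuous paths, with bounded derivatives of every order. So \eqref{eq:fixed} has a unique solution. It is stationary, and it is smooth in $s$ and in bounded shifts of $U$, with deterministic bounds on the derivatives.

We can write $x_t=sh+J^{1/2}\xi_t$, where $\xi_t$ is a stationary solution of
\[
d\xi_t=\{-\xi_t+J^{1/2}\phi(x_t)\}dt+\sqrt2\,dB_t.
\]
This is the Langevin diffusion for the density of $\xi$ above, which is its unique invariant law. Hence
\begin{equation}\label{eq:means}
m(s)=\E\phi(x_t),\qquad \E x_t=sh+Jm(s).
\end{equation}
Write $x',x'',x'''$ for derivatives in $s$, and $\phi',\phi'',\phi'''$ for derivatives of $\tanh$ evaluated at $x$. Then
\begin{align*}
x'&=h+J\cS(\phi'x'),\\
x''&=J\cS\{\phi'x''+\phi''(x')^2\},\\
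x'''&=J\cS\{\phi'x'''+3\phi''x'x''+\phi'''(x')^3\}.
\end{align*}
We have $0\le\phi'\le1$, $|\phi''|\le c_2:=4/(3\sqrt3)$ and $|\phi'''|\le2$. The first equation gives $|x'_t|\le\frac53|h|$, and so $|m'(s)|\le\frac53|h|$.

\medskip\noindent
\textbf{Step 2. Derivatives with respect to the noise.}
Let $D$ be the Malliavin derivative with respect to $B$. For a random vector $f$, we view $Df$ as an operator from square-integrable vector-valued functions $k$ on $\R$ to vectors. Replacing $dB_t$ by $dB_t+k_t\,dt$ shifts $U$ by a path of supremum norm at most $\|k\|_{L^2}$. Thus $Dx_t$, $Dx'_t$ and $Dx''_t$ exist and are bounded. The path $\zeta_t=Dx_t[k]$ is the bounded solution of $\dot\zeta=-\zeta+J\phi'\zeta+\sqrt2J^{1/2}k$. Therefore
\[
|\zeta_t|\le\sqrt{4/5}\int_{-\infty}^te^{-3(t-r)/5}|k_r|\,dr,
\qquad\text{and so}\qquad \|Dx_t\|\le\sqrt{2/3}.
\]

For a stationary process $f$ of the kind above, define
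\[
\|f\|_{(p)}=(\E|f_t|_p^p)^{1/p},\qquad
\|Df\|_{(p)}=(\E\|Df_t\|_{S_p}^p)^{1/p}.
\]
Neither depends on $t$. We need two facts.

First, for $p\ge2$,
\begin{equation}\label{eq:poincare}
\|f-\E f\|_{(p)}\le\sqrt{p-1}\,\|Df\|_{(p)} .
\end{equation}
To see this, let $F$ be a bounded centered scalar functional with bounded derivative, and let $\mathcal L$ be the Ornstein--Uhlenbeck generator. Integration by parts, H\"older's inequality and Mehler's formula give
\[
\E|F|^p=(p-1)\E\{|F|^{p-2}\langle DF,-D\mathcal L^{-1}F\rangle\}
\le(p-1)(\E|F|^p)^{1-2/p}(\E\|DF\|^p)^{2/p}.
\]
This computation is standard in the theory of second order Poincar\'e inequalities (Chatterjee, 2009; Nourdin, Peccati and Reinert, 2009). Apply it to each coordinate of $f_t-\E f_t$. The $p$th powers of the row norms of an operator sum to at most the $p$th power of its $S_p$ norm, which proves \eqref{eq:poincare}.

Second, Minkowski's inequality and $\|J\|\le2/5$ give
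\begin{equation}\label{eq:solve}
f=J\cS(\phi'f+g)\quad\Longrightarrow\quad\|f\|_{(p)}\le\tfrac23\|g\|_{(p)}.
\end{equation}
This holds for operator-valued $f,g$ with any $p\ge2$, and for vector-valued $f,g$ with $p=2$. Multiplication by $J$ is bounded in every Schatten norm, although it need not be bounded on $\ell_p$. This is the reason for passing through \eqref{eq:poincare}.

\medskip\noindent
\textbf{Step 3. Bounds on the three derivatives.}
We have $Dx'=J\cS(\phi'Dx'+\phi''x'Dx)$. By \eqref{eq:solve},
\[
\|Dx'\|_{(6)}\le c_2(2/3)^{3/2}\|x'\|_{(6)} .
\]
Since $5c_2^2(2/3)^3=640/729<1$, inequality \eqref{eq:poincare} lets us absorb the fluctuation of $x'$. With \eqref{eq:means}, this gives
\begin{equation}\label{eq:first}
\|x'\|_{(6)}+\|Dx'\|_{(6)}\le C|h+Jm'(s)|_6 .
\end{equation}
Next,
\[
Dx''=J\cS\big[\phi'Dx''+\{\phi''x''+\phi'''(x')^2\}Dx+2\phi''x'Dx'\big].
\]
H\"older's inequality for Schatten norms and \eqref{eq:solve} give
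\[
\|Dx''\|_{(3)}\le c_2(2/3)^{3/2}\|x''\|_{(3)}+C\|x'\|_{(6)}^2 .
\]
Apply \eqref{eq:poincare} with $p=3$ and absorb again. Since $|\E x''|_3\le|Jm''(s)|$,
\begin{equation}\label{eq:second}
\|x''\|_{(3)}\le C\{|m''(s)|+\|x'\|_{(6)}^2\}.
\end{equation}
Finally, $m'''=\E\{\phi'x'''+3\phi''x'x''+\phi'''(x')^3\}$. By \eqref{eq:solve} with $p=2$ and H\"older's inequality,
\begin{equation}\label{eq:third}
|m'''(s)|\le C\{\|x'\|_{(6)}\|x''\|_{(3)}+\|x'\|_{(6)}^3\}.
\end{equation}

\medskip\noindent
\textbf{Step 4. Conclusion.}
The function $m$ is odd, so $m''(0)=0$. Put $G(r)=\sup_{|s|\le r}|m'''(s)|$ for $r\in[0,1]$. For $|s|\le r$ we have $|m''(s)|\le rG(r)$ and $|h+Jm'(s)|_6\le\ell+rG(r)$. If $rG(r)\le\ell$, then \eqref{eq:first}--\eqref{eq:third} give $G(r)\le C\ell G(r)+C\ell^3$. For small enough $c_0$, this implies $G(r)\le2C\ell^3\le\ell/2$. The function $rG(r)$ is continuous and vanishes at $0$, so it never reaches $\ell$. Hence $G(1)\le2C\ell^3$. \qed

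\subsection{Proof of Theorem~\ref{thm:tilt}}

Fix $\beta\in[0,2/5]$, put $J=\beta(I-H)$, and suppress $\beta$ from the notation. Write $\delta=\delta_n$. Lemma~\ref{lem:response} gives $\|\Sigma\|\le5/3$, since $m'(0)=\Sigma h$. Also $\Sigma_{kk}=1$.

\medskip\noindent
\textbf{Step 1. An identity from conditioning on one unit.}
This is a cavity computation. Let $J^{(k)}$ be $J$ with row and column $k$ deleted, and let $h_k=(J_{ik})_{i\ne k}$. Let $m_k(s)$ be the function in Lemma~\ref{lem:response} for the pair $(J^{(k)},h_k)$. Given $z_k=\pm1$, the other signs follow that model with $s=\pm1$. By symmetry, $(\Sigma_{ik})_{i\ne k}=m_k(1)$, and the minor $\Sigma^{(k)}$ is the second moment matrix of that model at $s=1$. Its covariance matrix at $s=1$ maps $h_k$ to $m_k'(1)$. Hence
\[
\Sigma^{(k)}h_k=m_k'(1)+\gamma_km_k(1),\qquad \gamma_k=h_k^\top m_k(1).
\]
Let $J^\circ$ be $J$ with its diagonal set to zero. Let $N$ be the matrix with zero diagonal whose $k$th column is otherwise $m_k'(1)-m_k(1)$. Since $(\Sigma J^\circ)_{kk}=\gamma_k$, the last display says that
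\[
\Sigma\{\diag(1+\gamma_k)-J^\circ\}=I-N .
\]
The matrix in braces has the same off-diagonal entries as $\Gamma^{-1}$. Write it as $\Gamma^{-1}+\diag(d)$ with $d\in\R^n$. Then
\begin{equation}\label{eq:cavity}
\Gamma-\Sigma=\Sigma\diag(d)\Gamma+N\Gamma .
\end{equation}

\medskip\noindent
\textbf{Step 2. Control of the diagonal correction.}
Let $\eta$ be the largest column norm of $N$, so that $\|N\Gamma\|_F\le C\sqrt n\,\eta$. The diagonal of \eqref{eq:cavity} reads
\[
(\Sigma\circ\Gamma)d=f,\qquad f_i=\Gamma_{ii}-1-(N\Gamma)_{ii}.
\]
Every entry of $\Gamma-I=(\rho-b)(H-\kappa_nI)$ is $O(\delta)$, where $\rho=\rho(\beta)$ and $b=b(\beta)$. Thus $|f|\le C\sqrt n(\delta+\eta)$ and $|f|_\infty\le C(\delta+\sqrt n\,\eta)$. The Schur product theorem gives $\Sigma\circ\Gamma\succeq\frac57\Sigma\circ I=\frac57I$, so $|d|\le C\sqrt n(\delta+\eta)$.

By the Cauchy--Schwarz inequality, the $i$th equation gives $\Gamma_{ii}|d_i|\le|f_i|+C\delta\|\Sigma\||d|$. Substituting into \eqref{eq:cavity}, we obtain
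\begin{equation}\label{eq:opbound}
|d|_\infty+\|\Sigma-\Gamma\|\le C(\delta+\sqrt n\,\delta^2+\sqrt n\,\eta).
\end{equation}

\medskip\noindent
\textbf{Step 3. Continuity in $\beta$.}
Put $\ell=\max_k|h_k+J^{(k)}m_k'(0)|_6$, and suppose that $\ell\le c_0$. Since $m_k$ is odd, Lemma~\ref{lem:response} and Taylor's formula give
\[
\eta\le C\ell^3,\qquad |m_k(1)-m_k'(0)|\le C\ell^3.
\]
Let $g_k=(\Gamma_{ik})_{i\ne k}$. Then $|m_k(1)-g_k|\le\|\Sigma-\Gamma\|$. Since $J\Gamma=bJ$, the $i$th entry of $h_k+J^{(k)}g_k$ is
\[
J_{ik}+(J\Gamma)_{ik}-J_{ik}\Gamma_{kk}=-\beta(1+b-\Gamma_{kk})H_{ik}.
\]
Also $\sum_{i\ne k}H_{ik}^6\le\delta^4\sum_iH_{ik}^2\le\delta^4$. It follows that $\ell\le C(\delta^{2/3}+\|\Sigma-\Gamma\|+\ell^3)$. By \eqref{eq:opbound}, there is an absolute constant $C_1$ with
\[
\ell\le C_1(\delta^{2/3}+\sqrt n\,\delta^2+\sqrt n\,\ell^3).
\]
Assumption~\ref{as:H} says that $\sqrt n\,\delta^2=o(\delta^{2/3})$. So for large $n$, uniformly in $\beta$, the bound $\ell\le3C_1\delta^{2/3}$ implies $\ell\le2C_1\delta^{2/3}$. For fixed $n$, $\ell$ is continuous in $\beta$ and vanishes at $\beta=0$. Hence $\ell\le2C_1\delta^{2/3}$ on all of $[0,2/5]$. Thus $\eta\le C\delta^2$, and \eqref{eq:opbound} proves (i). It also gives $|d|_\infty=o(n^{-1/4})$.

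\medskip\noindent
\textbf{Step 4. Proof of (ii).}
Let $\lambda=\tr(H\Gamma^2)/\tr(\Gamma^2)\in[0,1]$. The matrix $\Gamma(H-\lambda I)\Gamma$ is a traceless combination of $H$ and $I$ with bounded coefficients. It is therefore a bounded multiple of $H-\kappa_nI$. By (i), the diagonal entries of $\Gamma(H-\lambda I)\Sigma$ are uniformly $o(n^{-1/4})$. Since $\tr\Gamma=\tr\Sigma=n$, \eqref{eq:cavity} gives
\begin{align*}
K\rho(\beta)-\E_\beta Q
&=\tr\{(H-\lambda I)(\Gamma-\Sigma)\}\\
&=\sum_kd_k\{\Gamma(H-\lambda I)\Sigma\}_{kk}+\tr\{(H-\lambda I)N\Gamma\}.
\end{align*}
The sum is $o(\sqrt n)$. The last trace is at most $\sqrt n\|N\Gamma\|_F=O(n\delta^2)=o(\sqrt n)$ in absolute value.

\medskip\noindent
\textbf{Step 5. Proof of (iii).}
The vector $h_n+J\Gamma h_n$ is a bounded combination of $h_n$ and $Hh_n$, so its $\ell_6$ norm tends to zero. By (i), so does that of $h_n+J\Sigma h_n$. Lemma~\ref{lem:response} then gives $|m(s)-s\Sigma h_n|=o(1)$ uniformly on $[0,1]$. Hence
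\[
\log\E_\beta e^{h_n^\top z}=\int_0^1h_n^\top m(s)\,ds
=\tfrac12h_n^\top\Gamma h_n+o(1).
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

In this subsection $\E=\E_{\beta_n}$ and $J=\beta_n(I-H)$. Let $v=y/(y^\top\Gamma_ny)^{1/2}$ and $W=v^\top z$. Then $|v|^2\le7/5$, and $W=V_n^{-1/2}(\hat\tau-\tau)$ when $T=0$. Fix $\theta\in\R$ and define
\[
\psi_n(t,s)=\E e^{\ii\Theta},\qquad \Theta=\theta W+t(Q-q_n)+sT .
\]
We need a local limit theorem for $(Q,T)$, jointly with $W$. The next lemma supplies the domination for Fourier inversion.

\begin{lemma}\label{lem:decay}
Fix $L>0$. There are $c,C>0$ such that, for all large $n$, $|t|\le L$ and $|s|\le\pi/2$,
\[
|\psi_n(t,s)|\le C\min\left\{e^{-cnt^2},\ (1+nt^2)(1+\sqrt n|s|)^{-3/2}\right\}.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:HS} with no external field, so that $x=Jz+J^{1/2}G$ for a standard normal vector $G$. Then $|x|\le3\sqrt n$ outside an event of probability $e^{-n/2}$. Terms of size $e^{-cn}$ are absorbed by both claimed bounds, so we condition on such an $x$.

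Each row of $H$ has squared norm at most one, and $\sum_{j\ne k}H_{jk}^2=n\kappa(1-\kappa)+o(n)$. At most $9n/L_0^2$ coordinates of $x$ exceed $L_0$ in absolute value. For a large constant $L_0$, the set $\mathcal G=\{k:|x_k|\le L_0\}$ therefore satisfies
\begin{equation}\label{eq:good}
|\mathcal G|\ge n/2,\qquad \sum_{j,k\in\mathcal G,\ j\ne k}H_{jk}^2\ge cn .
\end{equation}
Put $p=(1-\tanh L_0)/2$. For $k\in\mathcal G$, the conditional law of $z_k$ is a mixture that gives weight $2p$ to a fair sign. We may thus give the units of $\mathcal G$ independent labels $1,2,0$, with probabilities $p,p,1-2p$, so that given the labels all signs are independent and those labelled $1$ or $2$ are fair. Let $\mathcal R_1,\mathcal R_2$ be the sets with these two labels, and let $\mathcal R$ be their union.

\medskip\noindent
\emph{First bound.} We use the standard decoupling of a quadratic form; compare Costello, Tao and Vu (2006). Condition on the labels and on the signs outside $\mathcal R$. Apply the Cauchy--Schwarz inequality in $z_{\mathcal R_1}$, expand the square with two copies of $z_{\mathcal R_2}$, and average over $z_{\mathcal R_1}$. After removing the conditioning by Jensen's inequality, we obtain
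\[
|\E(e^{\ii\Theta}\mid x)|^2\le\E\prod_{k\in\mathcal R_1}|\cos\{2t(Hu)_k\}|,
\qquad u_j=(\epsilon_j-\epsilon_j')1\{j\in\mathcal R_2\}.
\]
Here $\epsilon_j,\epsilon_j'$ are independent fair signs, and the expectation is over these and the labels.

Fix a smooth nonzero function $g$ supported in $[-1/(2L),1/(2L)]$, with $0\le g(r)\le r^2$. For $|t|\le L$ we have $\sin^2(2tr)\ge t^2g(r)$. The product is therefore at most $e^{-t^2F/2}$, where
\[
F=\sum_{k\in\mathcal R_1}g\{(Hu)_k\}.
\]
By \eqref{eq:good}, at least $cn$ indices $k\in\mathcal G$ have $c\le\sum_{j\in\mathcal G\setminus\{k\}}H_{kj}^2\le1$. For these $k$, the Berry--Esseen theorem and $\delta_n\to0$ show that $\sum_{j\ne k}H_{kj}u_j$ is uniformly close to a centered normal variable with variance in $[c,C]$. This sum is independent of the label of $k$. Hence $\E F\ge cn$.

Changing the label of $j$ together with $(\epsilon_j,\epsilon_j')$ changes $u_j$ by at most $4$. By Taylor's formula it changes $F$ by at most $C+4|(H\zeta)_j|$, where $\zeta_k=g'\{(Hu)_k\}1\{k\in\mathcal R_1\}$. The squares of these bounds sum to at most $Cn$. By \eqref{eq:BLM}, $F\ge\E F/2$ except with probability $2e^{-cn}$. This proves the first bound.

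\medskip\noindent
\emph{Second bound.} Put $\sigma=\sqrt n|s|$; we may assume $\sigma\ge1$. Except with probability $e^{-cn}$ we have $|\mathcal R|\ge pn/2$, and we condition on such labels. Choose a uniform subset $\mathcal B\subset\mathcal R$ of size $m=\lceil pn\sigma^{-3/2}/4\rceil$, independently of the signs. Since $\sigma\le\pi\sqrt n/2$, the number $m$ is of order $n\sigma^{-3/2}$. Up to a term that does not involve $z_{\mathcal B}$,
\[
\Theta=\sum_{k\in\mathcal B}z_k(s+r_k)+t\sum_{j,k\in\mathcal B,\ j\ne k}H_{jk}z_jz_k,
\qquad r_k=\theta v_k+2t\sum_{j\notin\mathcal B}H_{kj}z_j .
\]
The quadratic term has second moment at most $2t^2K(m/|\mathcal R|)^2$. Dropping it changes the characteristic function by at most $C\sqrt n|t|\sigma^{-3/2}$. What remains is bounded by $\E\prod_{k\in\mathcal B}|\cos(s+r_k)|$.

Extend $z_{\mathcal B}$ by zeros. The sum in $r_k$ is $(Hz)_k-(Hz_{\mathcal B})_k$, with $|Hz|^2\le n$ and $|Hz_{\mathcal B}|^2\le m$. Averaging over $\mathcal B$ gives
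\[
\E\,\frac1m\sum_{k\in\mathcal B}r_k^2\le C(n^{-1}+t^2).
\]
By Markov's inequality, at least half of the $k\in\mathcal B$ have $|r_k|\le|s|/2$, except with probability $C(1+nt^2)\sigma^{-2}$. For these $k$ we have $|s|/2\le|s+r_k|\le3\pi/4$. The product is then at most $e^{-cms^2}\le e^{-c\sqrt\sigma}$. Adding the three contributions proves the second bound.
\end{proof}

\noindent
\textbf{Step 1. A joint limit under the tilted design.}
Fix $u,r,r'\in\R$. For large $n$, $\beta_n-2u/\sqrt n$ lies in $[0,2/5]$. By Theorem~\ref{thm:tilt}(ii) and $q_n=K\rho(\beta_n)$,
\[
\log\E e^{u(Q-q_n)/\sqrt n}
=\int_0^u\frac{\E_{\beta_n-2u'/\sqrt n}\,Q-q_n}{\sqrt n}\,du'
\to\frac{\omega^2u^2}{2},
\]
where $\omega^2=-2\lim_n\kappa_n\rho'(\beta_n)>0$.

Let $h=rv+r'\one/\sqrt n$ and $b_\infty=\lim_nb(\beta_n)$. This $h$ satisfies the conditions of Theorem~\ref{thm:tilt}(iii), by Assumption~\ref{as:y} and $H\one=0$. Since $v^\top\one=0$, we have $h^\top\Gamma_nh\to r^2+b_\infty r'^2$. Consequently,
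\[
\E e^{u(Q-q_n)/\sqrt n+h^\top z}
=\E e^{u(Q-q_n)/\sqrt n}\;\E_{\beta_n-2u/\sqrt n}\,e^{h^\top z}
\to e^{(\omega^2u^2+r^2+b_\infty r'^2)/2}.
\]
Convergence of moment generating functions implies weak convergence. So, for fixed $t,s$,
\begin{equation}\label{eq:pointwise}
\psi_n(t/\sqrt n,s/\sqrt n)\to e^{-(\theta^2+\omega^2t^2+b_\infty s^2)/2}.
\end{equation}

\medskip\noindent
\textbf{Step 2. Fourier inversion.}
Let $f$ be continuous and integrable, and suppose that $\hat f(t)=\int f(r)e^{-\ii tr}dr$ has compact support. Since $T$ is even,
\[
\E\big[e^{\ii\theta W}f\{\beta_n(Q-q_n)\}1\{T=0\}\big]
=\frac1{2\pi^2\beta_n}\int_{\R}\int_{-\pi/2}^{\pi/2}\hat f(t/\beta_n)\psi_n(t,s)\,ds\,dt .
\]
Rescale both variables by $\sqrt n$. Taking the two bounds of Lemma~\ref{lem:decay} to the powers $1/4$ and $3/4$, the integrand is dominated by $Ce^{-ct^2}(1+t^2)^{3/4}(1+|s|)^{-9/8}$. This is integrable, so \eqref{eq:pointwise} yields
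\begin{equation}\label{eq:local}
n\,\E\big[e^{\ii\theta W}f\{\beta_n(Q-q_n)\}1\{T=0\}\big]
\to\frac{e^{-\theta^2/2}}{\pi\beta_\infty\omega\sqrt{b_\infty}}\int f .
\end{equation}

\medskip\noindent
\textbf{Step 3. The acceptance rule.}
Let $f_0(r)=e^{r/2}1\{r\le0\}$. For every $\epsilon>0$ there are continuous integrable functions $f_-\le f_0\le f_+$, with compactly supported Fourier transforms, such that $\int(f_+-f_-)<\epsilon$ (Graham and Vaaler, 1981). Replacing $f_0$ by $f_-$ changes the left side of \eqref{eq:local} by at most
\[
n\,\E\big[(f_+-f_-)\{\beta_n(Q-q_n)\}1\{T=0\}\big].
\]
By \eqref{eq:local} with $\theta=0$, this is at most $C\epsilon+o(1)$. Hence \eqref{eq:local} also holds for $f_0$, that is,
\begin{equation}\label{eq:weight}
n\,\E(e^{\ii\theta W}w)\to\frac{2e^{-\theta^2/2}}{\pi\beta_\infty\omega\sqrt{b_\infty}} .
\end{equation}
Taking $\theta=0$ shows that acceptable assignments exist. The characteristic function of $W$ under ReM is $\E(e^{\ii\theta W}w)/\E w$, which tends to $e^{-\theta^2/2}$. The theorems of L\'evy and P\'olya complete the proof. \qed

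\subsection{Proof of Proposition~\ref{prop:accept}}

The first claim is \eqref{eq:weight} with $\theta=0$, whose proof does not involve the outcomes. The number of acceptable assignments equals $\mathcal Z(\beta_n)e^{\beta_nq_n/2}\E_{\beta_n}w$. We have $\mathcal Z(0)=2^n$, $(\log\mathcal Z)'(\beta)=-\E_\beta Q/2$ and $\binom n{n/2}=2^ne^{O(\log n)}$. By Theorem~\ref{thm:tilt}(ii), integration by parts and \eqref{eq:param},
\begin{align*}
\log\pr(M\le a_n)
&=-\frac K2\int_0^{\beta_n}\{\rho(\beta)-\rho_n\}\,d\beta+o(\sqrt n)\\
&=-\frac K2\int_{\rho_n}^1\left(\frac1r-\frac{1-\kappa_n}{1-\kappa_nr}\right)dr+o(\sqrt n).
\end{align*}
Evaluating the integral gives the second claim. \qed

\subsection{Proof of Theorem~\ref{thm:ci}}

\textbf{Step 1. Concentration under ReM.}
Let $F$ be a function on $\{-1,1\}^n$ with $\sum_j\Delta_j^2\le L^2$ everywhere, in the notation of \eqref{eq:BLM}. In the representation \eqref{eq:HS} of $\nu_{\beta_n}$, inequality \eqref{eq:BLM} controls $F-\E(F\mid x)$. The $j$th partial derivative of $\E(F\mid x)$ is at most $\E(\Delta_j\mid x)$ in absolute value. So $\E(F\mid x)$ is an $L$-Lipschitz function of $\xi$. Since $\xi$ is strongly log-concave, this function has Gaussian concentration.

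We transfer the resulting tail bound to ReM by dividing by a probability of acceptance, as Wang and Li (2022) and Han and Wang (2026) do starting from CRE. Starting from $\nu_{\beta_n}$, the cost is only $1/\E_{\beta_n}w=O(n)$. Thus
\begin{equation}\label{eq:conc}
\pr(|F-\E_{\beta_n}F|>u\mid M\le a_n)\le Cn\,e^{-cu^2/L^2}.
\end{equation}

\medskip\noindent
\textbf{Step 2. Consistency.}
Write $\Gamma=\Gamma_n$, $\Sigma=\Sigma(\beta_n)$ and $S^2=|y^{(1)}|^2+|y^{(0)}|^2$. Let $\Gamma^\circ$ be the off-diagonal part of $\Gamma$. Schur's inequality $\|B_1\circ B_2\|\le\|B_1\|\|B_2\|$ gives $\|A\|\le C$. Put $f=y^{(1)}\circ(\one+z)$ and $F=f^\top Af$. Then
\[
\E_{\beta_n}F=y^{(1)\top}\{A\circ(\one\one^\top+\Sigma)\}y^{(1)},
\]
and
\[
A\circ(\one\one^\top+\Sigma)-\Gamma
=\diag(1-\Gamma_{ii})+\Gamma^\circ\circ(\Sigma-\Gamma)-\Gamma^\circ\circ\Gamma^\circ\circ\Sigma .
\]
The first term has norm $O(\delta_n)$. The second has norm $o(1)$ by Theorem~\ref{thm:tilt}(i). The third is symmetric with absolute row sums $O(\delta_n)$, by the Cauchy--Schwarz inequality. Hence $\E_{\beta_n}F=y^{(1)\top}\Gamma y^{(1)}+o(S^2)$.

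Flipping $z_j$ changes $F$ by at most $4|y^{(1)}_j||(Af)_j|+2(y^{(1)}_j)^2$. We may therefore take $L^2=C|y^{(1)}|_\infty^2S^2$ in \eqref{eq:conc}. By Assumption~\ref{as:var}, $F=y^{(1)\top}\Gamma y^{(1)}+o_p(S^2)$ under ReM.

The observed treated mean differs from the population mean of $Y_i(1)$ by $z^\top y^{(1)}/n$. By \eqref{eq:conc}, this is $O_p(S\sqrt{\log n}/n)$. The vector $\hat f=(2Z_ie_i)_i$ therefore satisfies $|\hat f-f|=o_p(S)$, and
\[
4\sum_{i,j:\,Z_i=Z_j=1}A_{ij}e_ie_j=\hat f^\top A\hat f=y^{(1)\top}\Gamma y^{(1)}+o_p(S^2).
\]
The same argument with $\one-z$ treats the control group. Since $\tilde V_n\ge cS^2/n^2$, part (i) follows.

\medskip\noindent
\textbf{Step 3. Coverage.}
We have $\tilde V_n\ge V_n$, and $\tilde V_n/V_n\to1$ when $|y^{(1)}-y^{(0)}|=o(|y|)$. Part (ii) follows from part (i), Theorem~\ref{thm:main} and Slutsky's theorem. \qed

\end{document}
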